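\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\newcommand{\pf}{\par\noindent{\sl Proof:}\enspace}
\newcommand{\done}{\hfill Q.E.D.\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mld}{\mathrm{mld}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Sharp Gaps for Minimal Log Discrepancies of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Shokurov conjectured that minimal log discrepancies in a fixed
dimension satisfy the ascending chain condition (ACC) when the
coefficients of the boundary lie in a set with the descending chain
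condition (DCC). Together with lower semicontinuity, for which see the
recent preprint \cite{landi}, this would imply termination of flips
\cite{sh04}. In dimension two the conjecture is the first of the two
main results of Alexeev's paper \cite{al}. The case without boundary is
credited there to Shokurov.

\begin{thm}[\cite{al}]\label{alexeev}
Let $\Gamma\subset[0,1]$ be a DCC set and let $t>0$. There is
$\delta>0$ such that no log canonical complex surface pair with
coefficients in $\Gamma$ has a minimal log discrepancy in
$(t-\delta,t)$.
\end{thm}

The second result of \cite{al}, on numerically trivial pairs, was
extended to all dimensions in \cite{hmx}. The conjecture on minimal log
discrepancies is known, among other cases, for toric pairs
\cite{bor,amb06}, exceptional singularities \cite{hls}, and smooth or
bounded threefolds \cite{kaw23,cl}. In dimension two there are new
proofs and refinements \cite{hl,ch}, a version for generalized pairs
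\cite{cgn}, and bounds for the divisors computing the minimal log
discrepancy on a smooth surface of any characteristic \cite{ish,bchen}.
Explicit gaps have been studied for thresholds and for Calabi--Yau
surfaces \cite{kol94,ls,hs}. To our knowledge, however, the size of
$\delta$ in Theorem~\ref{alexeev} has not been determined beyond
particular small cases, even up to order of magnitude.

Here we find the best possible bound in terms of the denominators. For a
positive integer $M$ put
$$\Phi_M=\Bigl\{1-\frac{l}{Mm}\ \Big|\ l,m\in\Z,\ 0\le l\le M,\ m\ge1\Bigr\}.$$
This set contains the multiples of $1/M$ in $[0,1]$ and all standard
coefficients $1-1/m$.

\begin{thm}\label{sharp}
Let $(X,B)$ be a log canonical surface germ with minimal log discrepancy
$a$. Let $t>a$ be a number with $Mt\in\Z$.
\begin{enumerate}
\item If $MB$ is integral, then
$$t-a\ \ge\ \frac{t}{M^3+M+1}.$$
\item If the coefficients of $B$ belong to $\Phi_M$, then
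$$t-a\ \ge\ \frac{t}{(M+1)(M^2+M+1)}.$$
\end{enumerate}
For every $M$ both bounds are attained with $t=1/M$, the first one with
$B=0$.
\end{thm}

In particular, the largest minimal log discrepancy of a surface
singularity below $1/M$ is
$$\frac{M^2+1}{M^3+M+1}=\frac23,\ \frac5{11},\ \frac{10}{31},\
\frac{17}{69},\ \dots$$
For every $t\le1/4$ with $Mt\in\Z$ the order of magnitude $t/M^3$ is
attained as well (Example~\ref{all_t}). We also prove the following.

\begin{enumerate}
\item (Theorem~\ref{set}) For any $\Gamma\subset[0,1]$, the set of
minimal log discrepancies of surface pairs has an exact arithmetical
description.
\item (Theorem~\ref{general}) For any DCC set $\Gamma$ and any real
$t>0$, there is an explicit value of $\delta$ in Theorem~\ref{alexeev}.
\item (Theorem~\ref{toric}) For toric pairs, Theorem~\ref{sharp}(ii) has
a sharp analogue in every dimension.
\end{enumerate}

The results on surfaces hold for excellent germs, so mixed characteristic
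and imperfect residue fields are allowed. They do not use
Theorem~\ref{alexeev}, which follows from them.

The proofs rest on a single linear equation, the one at a curve computing
the minimal log discrepancy. Minimality turns it into a problem on
Egyptian fractions. The convexity of log discrepancies along chains that
we use comes from \cite{al}. Our description of the branches at a
minimizing curve is a numerical form of results of Kawakita \cite{kaw17}
and Liu--Xie \cite{lx}. Egyptian fractions were used for gaps of
thresholds by Koll\'ar \cite{kol94}. The toric argument adapts the
product--sum method of \cite{av,akn,amb16}.

\section{Definitions and preliminaries}

\subsection{Basics}

A {\bf surface germ} is the spectrum $X$ of a two-dimensional normal
excellent local ring with a dualizing complex. Its closed point is
denoted by $P$. A {\bf boundary} is a divisor $B=\sum b_jB_j$ with
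$0\le b_j\le1$ such that $K_X+B$ is $\R$-Cartier.

\begin{defn}
Let $f:Z\to X$ be a resolution with exceptional curves $F$, and let $B_Z$
be the strict transform of $B$. The {\bf log discrepancies} $a_F$ are
given by
$$K_Z+B_Z+\sum(1-a_F)F=f^*(K_X+B).$$
The pair is {\bf log canonical} if all $a_F\ge0$ for every $Z$. The
{\bf minimal log discrepancy} $\mld(X,B)$ is then the least of all the
numbers $a_F$.
\end{defn}

The minimum is attained on any log resolution which has an exceptional
curve. We use three standard facts, see \cite{lip,kol13}.
\begin{enumerate}
\item There is a minimal resolution, and its canonical divisor is nef
over $X$.
\item The intersection form on exceptional curves is negative definite.
\item Consequently, if a combination of some exceptional curves has
degree $\le0$ on each of these curves, then it is effective.
\end{enumerate}

\begin{defn}
For $\Gamma\subset[0,1]$ we denote by $\Gamma_+$ the set of finite sums
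of elements of $\Gamma$. Repetitions and the empty sum are allowed.
\end{defn}

If $\Gamma$ satisfies the DCC, so does $\Gamma_+$. The sum of two DCC
sets is a DCC set.

\subsection{Graphs}

Let $F$ be an exceptional curve on $Z$ and let $k_F=H^0(F,\mathcal O_F)$.
For a divisor $D$ write $\langle D,F\rangle$ for the degree of $D|_F$
over the field $k_F$. It is an integer if $D$ is integral. Over an
algebraically closed residue field it is just $D\cdot F$. Put
$$w_F=-\langle F,F\rangle,\qquad g_F=\dim_{k_F}H^1(F,\mathcal O_F),\qquad
\beta_F=\langle B_Z,F\rangle.$$
If the coefficients of $B$ are in $\Gamma$, then $\beta_F\in\Gamma_+$.
The {\bf neighbours} of $F$ are the exceptional curves $G\ne F$ meeting
it, and $G$ is always counted $\langle G,F\rangle$ times. By adjunction
$\langle K_Z,F\rangle=2g_F-2+w_F$. So the log discrepancies satisfy
\begin{equation}\label{vertex}
w_Fa_F=2-2g_F-\beta_F-\sum_{G\ne F}\langle G,F\rangle(1-a_G).
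\end{equation}

The next lemma solves these equations along a chain.

\begin{lem}\label{chain}
Let $w_1,\dots,w_l\ge2$ be integers, $l\ge1$. Define $m_{l+1}=0$,
$m_l=1$, $m_{i-1}=w_im_i-m_{i+1}$, and put $n=m_0$, $q=m_1$. Then
$1\le q<n$ and $\gcd(n,q)=1$. If
$$w_ia_i=a_{i-1}+a_{i+1}-\beta_i\quad(1\le i\le l),\qquad a_{l+1}=1,$$
then
$$a_1=\frac{qa_0+\alpha}{n},\qquad\text{where}\quad
\alpha=1-\sum_{i=1}^l m_i\beta_i.$$
\end{lem}
\pf By descending induction $m_{i-1}>m_i$ and $\gcd(m_{i-1},m_i)=1$.
Multiplying the $i$-th equation by $m_i$ gives
$$m_i\beta_i=(m_ia_{i-1}-m_{i-1}a_i)-(m_{i+1}a_i-m_ia_{i+1}).$$
The sum over $i$ is $\sum m_i\beta_i=qa_0-na_1+1$. \done

Every coprime pair $1\le q<n$ arises in this way, from the
Hirzebruch--Jung continued fraction of $n/q$.

\subsection{Stars and fractions}

\begin{defn}\label{star}
A {\bf $\Gamma$-star} consists of an integer $w$, a number
$\beta\in\Gamma_+$, and $s\ge0$ triples $(n_j,q_j,\alpha_j)$. Here
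$1\le q_j<n_j$ are coprime integers and $1-\alpha_j\in\Gamma_+$. We
require that the numbers
$$h=w-\sum_{j=1}^s\frac{q_j}{n_j},\qquad
\kappa=2-\beta-\sum_{j=1}^s\Bigl(1-\frac{\alpha_j}{n_j}\Bigr)$$
be positive. The {\bf value} of the star is $a=\kappa/h$. Put
$k_j=n_j-q_j$. The star is {\bf admissible} if
$$\alpha_j\ge k_ja\quad\text{for all }j.$$
\end{defn}

\begin{lem}\label{platonic}
Let $n_j\ge2$ be integers, $\alpha_j\le1$ and $\beta\ge0$. Suppose that
the number $\kappa$ defined above is positive. Then $s\le3$. If $s=3$,
the $n_j$ have a common multiple $L$ such that
$$L\kappa\ \le\ L\Bigl(\sum\frac1{n_j}-1\Bigr)\in\{1,2\}.$$
\end{lem}
\pf We have $0<\kappa\le2-\sum(1-1/n_j)$, so $s\le3$. For $s=3$ the
possible triples are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. Take
$L=2n,\,6,\,12,\,30$ respectively. \done

\begin{lem}\label{egypt}
Let $Q,c,p,p',n,n'$ be integers with $0\le p,p'\le Q$ and $n,n'\ge1$.
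Suppose that $\Delta=cnn'-pn'-p'n$ is positive. Then
$$n+n'\le\Delta+(Q+1)^2.$$
\end{lem}
\pf By symmetry assume $n\le n'$. Clearly $c\ge1$. The integer $e=cn-p$
satisfies $en'=\Delta+p'n$, so $e\ge1$. Also $n\le cn\le e+Q$, and
therefore
$$n'\le\frac{\Delta+Q(e+Q)}{e}.$$
If $e=1$, we get $n+n'\le(1+Q)+\Delta+Q(1+Q)=\Delta+(Q+1)^2$. If
$e\ge2$, we get $n+n'\le2n'\le\Delta+2Q+Q^2$. \done

\section{Local case: the set of minimal log discrepancies}

\begin{thm}[Description of the set]\label{set}
Let $\Gamma\subset[0,1]$ be any set and let $a>0$. The following are
equivalent.
\begin{enumerate}
\item $a=\mld(X,B)$ for a surface germ with coefficients in $\Gamma$.
\item $a$ is the value of an admissible $\Gamma$-star.
\item $a=\mld(X,B)$ for a complex surface germ with coefficients in
$\Gamma$.
\end{enumerate}
\end{thm}

Evidently (iii) implies (i). Steps 1--4 show that (i) implies (ii), and
Step 5 closes the circle.

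\begin{step}
It is enough to treat the case $a<1$.
\end{step}
\pf The number $1$ is the value of the star with $s=0$, $w=2$,
$\beta=0$. Let $a>1$. Every curve on the minimal resolution has log
discrepancy $\le1$, so $X$ is regular. Put
$\sigma=\mathrm{mult}_PB\in\Gamma_+$. The blowup of $P$ has log
discrepancy $2-\sigma$. At each later blowup the strict transform of $B$
has multiplicity $\le\sigma$, and the earlier exceptional curves have
negative coefficients $1-a_F$. So the new log discrepancy is at least
$2-\sigma$. Thus $a=2-\sigma$, the value of the star with $s=0$, $w=1$,
$\beta=\sigma$. \done

Now let $0<a<1$ and let $E$ be a curve over $P$ with $a_E=a$. Start with
the minimal resolution and blow up the centre of $E$ repeatedly until $E$
appears. Call the resulting surface $Z$.

For $x\in[0,1]$ put $a_E(x)=x$, and define $a_F(x)$ for the other
exceptional curves of $Z$ by the conditions
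\begin{equation}\label{system}
\Bigl\langle K_Z+B_Z+\sum_G\bigl(1-a_G(x)\bigr)G,\ F\Bigr\rangle=0
\qquad\text{for all }F\ne E.
\end{equation}
By negative definiteness there is a unique solution, and it is affine in
$x$:
$$a_F(x)=\lambda_F+\mu_Fx.$$
It satisfies (\ref{vertex}) at every $F\ne E$, and $a_F(a)=a_F\ge a$.

\begin{step}
We have $a_F(x)\le1$ for all $F$ and all $x\in[0,1]$. Moreover $g_F=0$
for all $F$, and $w_F\ge2$ for $F\ne E$.
\end{step}
\pf First, $\langle K_Z,F\rangle\ge0$ for $F\ne E$. This holds on the
minimal resolution and is preserved by blowups. Any other curve $F\ne E$
is created with $\langle K,F\rangle=-1$. It contains the next centre, so
this integer goes up.

Hence $K_Z+B_Z+(1-x)E$ has degree $\ge0$ on every $F\ne E$. By
(\ref{system}) the divisor $\sum_{F\ne E}(1-a_F(x))F$ is effective, which
is the first claim. For $x=a$ the left side of (\ref{vertex}) is positive
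and the right side is at most $2-2g_F$. So $g_F=0$ for all $F$. Finally,
$w_F-2=\langle K_Z,F\rangle\ge0$ for $F\ne E$. \done

\begin{step}
Let $F$ be a neighbour of $E$. Then either $a_F(x)=x$ identically, or
$$a_F(x)=\frac{qx+\alpha}{n}$$
with coprime $1\le q<n$, $1-\alpha\in\Gamma_+$ and $\alpha\ge(n-q)a$.
\end{step}
\pf Suppose that $a_F(x)\le x$ on all of $[0,1]$. The affine function
$a_F(x)-x$ is $\ge0$ at the interior point $a$, so it vanishes
identically.

Otherwise fix $x\in[0,1]$ with $a_F(x)>x$. We show that $F$ is the
beginning of a chain. Put $F_0=E$, $F_1=F$ and $a_i=a_{F_i}(x)$. Suppose
that $F_0,\dots,F_i$ have been found, each meeting the previous one, with
$$0\le a_0<a_1<\dots<a_i.$$
Let $\mathcal N$ be the list of neighbours of $F_i$ with one copy of
$F_{i-1}$ removed. Since $w_{F_i}\ge2$ and $a_i>0$, equation
(\ref{vertex}) at $F_i$ gives
\begin{equation}\label{rest}
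\sum_{G\in\mathcal N}\bigl(1-a_G(x)\bigr)\ \le\ 1+a_{i-1}-2a_i\ <\ 1-a_i.
\end{equation}
On the other hand, every neighbour $G$ of $F_i$ satisfies
$$1-a_G(x)\ge\frac{1-a_i}{2}\ge0.$$
For $G=E$ this is clear from $x<a_i$. For $G\ne E$, equation
(\ref{vertex}) at $G$ and Step 2 give $w_Ga_G(x)\le1+a_i$ with
$w_G\ge2$.

So $\mathcal N$ has at most one member. If $\mathcal N=\{G\}$, then
$a_G(x)>a_i$ by (\ref{rest}). In this case $G$ is a new curve, and we put
$F_{i+1}=G$. The process must stop, so $\mathcal N$ is empty at some
$F_l$.

We have found all the neighbours of $F_1,\dots,F_l$, and they do not
depend on $x$. The equations (\ref{vertex}) at these curves are those of
Lemma~\ref{chain}, with $\beta_i=\beta_{F_i}\in\Gamma_+$. This gives the
formula for $a_F(x)$ for every $x$. The inequality $a_F(a)\ge a$ reads
$\alpha\ge(n-q)a$. \done

\begin{step}
The number $a$ is the value of an admissible $\Gamma$-star.
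\end{step}
\pf Counting with multiplicities, let $E$ have $\nu$ neighbours of the
first kind in Step 3 and $s$ neighbours of the second kind. Let
$(n_j,q_j,\alpha_j)$ be the triples of the latter.

By (\ref{system}) the divisor $E^*=E+\sum_{F\ne E}\mu_FF$ is orthogonal
to every $F\ne E$. Thus $E^*\cdot E=(E^*)^2<0$, which means that
$$h:=-\langle E^*,E\rangle=w_E-\nu-\sum_j\frac{q_j}{n_j}>0.$$
Equation (\ref{vertex}) at $E$ becomes
\begin{equation}\label{centre}
ha=2-\beta_E-\nu-\sum_j\Bigl(1-\frac{\alpha_j}{n_j}\Bigr).
\end{equation}
If $\nu=0$, then $w_E$, $\beta_E$ and the triples form the required star.

Let $\nu\ge1$. The right side of (\ref{centre}) is positive and each term
of the sum is at least $1/2$. So $\nu=1$ and $s\le1$. If $s=0$, then
$ha=1-\beta_E$. If $s=1$, then $(n_1h)a=\alpha_1-n_1\beta_E$. In both
cases $a=(1-\sigma)/k$ with $\sigma\in\Gamma_+$ and $k$ a positive
integer. This is the value of the star with $w=k+1$, $\beta=\sigma$ and
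two triples $(2,1,1)$. It is admissible because $a<1$. \done

\begin{step}
The value $a$ of an admissible $\Gamma$-star is the minimal log
discrepancy of a complex pair with coefficients in $\Gamma$.
\end{step}
\pf Take a central curve $E$ of weight $w$ and attach to it the chains
corresponding to the fractions $n_j/q_j$. This graph is negative definite
because $h>0$. If $s\le2$, it is a chain, so it is the graph of a toric
resolution of an affine toric surface. If $s=3$, then $(n_1,n_2,n_3)$ is
one of the triples in the proof of Lemma~\ref{platonic}, and
$w>\sum1/n_j>1$. Such a graph is the graph of a quotient singularity
\cite{bri}.

Pass to the completion of this singularity. On the far end of the $j$-th
chain put transversal curve germs at distinct general points, with
coefficients in $\Gamma$ adding up to $1-\alpha_j$. Do the same on $E$
with the sum $\beta$. Let $B$ be the image of this divisor. The germ is
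$\mathbb Q$-factorial, so $B$ is a boundary, and we have a log resolution
of the pair.

By Lemma~\ref{chain} and equation (\ref{vertex}) at $E$ we have
$a_E=\kappa/h=a$. On each chain admissibility says that $a_1\ge a_0=a$.
Then by induction $a_{i+1}-a_i\ge a_i-a_{i-1}\ge0$ along the chain. So
all log discrepancies on our log resolution are at least $a$, and
$\mld(X,B)=a$. \done

\section{Local case: the gaps}

\noindent{\bf Set-up.}\enspace In this section $a=\mld(X,B)$ and $t>a$.
All the inequalities to be proved are trivial for $a=0$, so let $a>0$.
By Theorem~\ref{set}, $a$ is the value of an admissible star. With
$c=w-s$ we have
\begin{equation}\label{data}
h=c+\sum_j\frac{k_j}{n_j},\qquad
\kappa=2-\beta-\sum_j\Bigl(1-\frac{\alpha_j}{n_j}\Bigr),\qquad
k_ja\le\alpha_j\le1.
\end{equation}
Introduce the numbers
$$C=ct+s-2+\beta,\qquad P_j=\alpha_j-k_jt\le1,\qquad
\rho=\frac{a}{t-a}.$$
Since $t-a=t/(1+\rho)$, our task is to bound $\rho$ from above. From
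(\ref{data}) we get
\begin{equation}\label{main}
D:=ht-\kappa=C-\sum_j\frac{P_j}{n_j}>0,\qquad \rho=\frac{\kappa}{D}.
\end{equation}
If some $P_j$ is negative, then $a\le\alpha_j/k_j<t$, and hence
\begin{equation}\label{negative}
\rho\le\frac{\alpha_j}{k_jt-\alpha_j}\le\frac1{|P_j|}.
\end{equation}
If $s\le2$, complete the list of pairs $(n_j,P_j)$ to two pairs $(n,P)$,
$(n',P')$ with $n\le n'$ by adding copies of $(1,0)$. We leave $C$
unchanged. Then
\begin{equation}\label{two}
D=C-\frac Pn-\frac{P'}{n'},\qquad \kappa\le\frac1n+\frac1{n'}.
\end{equation}

\subsection{Rational coefficients}

We prove the inequalities of Theorem~\ref{sharp}. Put $Q=M-1$ in case (i)
and $Q=M$ in case (ii).

\setcounter{step}{0}
\begin{step}
We may assume that (\ref{data}) holds with $\beta$ and all $\alpha_j$ in
$\frac1M\Z$, with $\beta\ge0$, and with integers $c$, $n_j\ge2$,
$k_j\ge0$. Moreover, the $MP_j$ are then integers not exceeding $Q$.
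\end{step}
\pf In case (i) nothing has to be changed. Since $k_j\ge1$ and $Mt\ge1$,
we have $MP_j\le M-1$.

In case (ii) write $\beta$ and each $1-\alpha_j$ as a sum of elements of
$\Phi_M$. Call a summand special if it is not in $\frac1M\Z$. A special
summand has the form $1-l/(Mm)$ with $m\ge2$, so it is at least $1/2$.

As $\alpha_j>0$, the sum $1-\alpha_j$ has at most one special summand. If
it has one, then $m\alpha_j\in\frac1M\Z$ and $m\alpha_j\le l/M\le1$. In
this case replace $(n_j,k_j,\alpha_j)$ by $(mn_j,mk_j,m\alpha_j)$.

Next remove each special summand $1-l/(Mm)$ from $\beta$, and add a new
triple $(n_j,k_j,\alpha_j)=(m,0,l/M)$ in its place. Keep $c$ as it was.

These changes preserve $h$, $\kappa$ and the relations (\ref{data}). So
(\ref{main})--(\ref{two}) hold for the new data, and $MP_j\le M$. \done

\begin{step}
We have $\rho\le M\bigl(1+(Q+1)^2\bigr)$.
\end{step}
\pf The right side is at least $2M$. If some $P_j<0$, then
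$|P_j|\ge1/M$, and (\ref{negative}) gives $\rho\le M$. So let all
$P_j\ge0$. By Lemma~\ref{platonic} we have $s\le3$. Note that $MC$ is an
integer.

If $s=3$, take $L$ as in that lemma. Then $MLD$ is a positive integer and
$L\kappa\le2$. Hence $\rho\le2M$.

If $s\le2$, then by (\ref{two})
$$\Delta:=Mnn'D=(MC)nn'-(MP)n'-(MP')n$$
is a positive integer. Lemma~\ref{egypt} gives
$$\rho\le\frac{M(n+n')}{\Delta}\le M\Bigl(1+\frac{(Q+1)^2}{\Delta}\Bigr)
\le M\bigl(1+(Q+1)^2\bigr).$$
\done

Thus $1+\rho\le M^3+M+1$ in case (i), and
$$1+\rho\le M^3+2M^2+2M+1=(M+1)(M^2+M+1)$$
in case (ii). The next example finishes the proof of
Theorem~\ref{sharp}.

\begin{exa}\label{extremal}\rm
Let $B=0$, and let the minimal resolution of $X$ be the chain with
weights
$$\underbrace{2,\dots,2}_{M-1},\ 3,\ \underbrace{2,\dots,2}_{M^2-M}.$$
Put $n=M$ and $n'=M^2-M+1$. This is an admissible star with
$\kappa=1/n+1/n'$ and $h=1+\kappa$ (for $M=1$ it has no triples). So
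$$\mld(X,0)=\frac{M^2+1}{M^3+M+1}=\frac1M-\frac1{M(M^3+M+1)},$$
which is equality in (i) for $t=1/M$.

For (ii) take the plane, with the two axes having the standard
coefficients $1-\frac1{M+1}$ and $1-\frac1{M^2+M+1}$. The minimal log
discrepancy at the origin is
$$\frac1{M+1}+\frac1{M^2+M+1}=\frac1M-\frac1{M(M+1)(M^2+M+1)}.$$
\end{exa}

The cubic order is not special to $t=1/M$.

\begin{exa}\label{all_t}\rm
Let $\Gamma=\{1/M\}$ and $t=p/M\le1/4$. Put $k=\lceil M/(4p)\rceil$, so
that $M/4\le kp\le M/2$. Put $n=kp+1$ and $n'=(M-p)n+1$. Take $w=2$,
$\beta=1/M$ and the two triples
$$(n,\ n-k,\ 2kp/M),\qquad(n',\ n'-1,\ 1).$$
Then $h=k/n+1/n'$, $MC=1$, $MP=n-1$ and $MP'=M-p$. This gives
$MD=1/(nn')$, and
$$\frac{ht}{D}=p(kn'+n)>(kp)^2(M-p)\ge\frac{3M^3}{64}.$$
In particular $\kappa=ht-D>0$, so we have a star of value $a<t$. It is
admissible because $P,P'\ge0$. By Theorem~\ref{set}, $a$ is a minimal log
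discrepancy, and
$$0<t-a<\frac{64\,t}{3M^3}.$$
\end{exa}

\subsection{General case}

For real coefficients the part of $1/M$ is played by the following
numbers.

\begin{defn}
Fix a DCC set $\Gamma\subset[0,1]$ and $t>0$. For $N\ge1$ let $\gamma(N)$
be the least positive number of the form
$$\sigma+kt+z,\qquad\sigma\in\Gamma_+,\quad k,z\in\Z,\quad k,z\ge-N.$$
\end{defn}

The numbers of this form make up a DCC set, so $\gamma(N)$ exists. It is
at most $1$ and does not increase with $N$.

\begin{thm}[Effective ascending chain condition]\label{general}
Put
$$\gamma_1=\gamma(2),\qquad\gamma_2=\gamma\Bigl(\frac4{\gamma_1}\Bigr),\qquad
\gamma_3=\gamma\Bigl(\frac{12}{\gamma_1\gamma_2}\Bigr).$$
If $(X,B)$ is a log canonical surface germ with coefficients in $\Gamma$
and $a=\mld(X,B)<t$, then
$$t-a\ \ge\ \frac{t\,\gamma_1\gamma_2\gamma_3}{13}.$$
\end{thm}
\pf We work with the admissible $\Gamma$-star of the set-up. It suffices
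to show that $\rho\le12/(\gamma_1\gamma_2\gamma_3)$.

If some $P_j<0$, then $|P_j|=(1-\alpha_j)+k_jt-1\ge\gamma_1$, and
$\rho\le1/\gamma_1$ by (\ref{negative}). So let all $P_j\ge0$.

Suppose that $s=3$, and take $L$ from Lemma~\ref{platonic}. Then $Lh$ is
a positive integer, and $L\kappa=z-\sigma$ with $z\in\{1,2\}$ and
$\sigma\in\Gamma_+$. So $LD=\sigma+(Lh)t-z\ge\gamma_1$, and
$\rho\le2/\gamma_1$.

Suppose that $s\le2$, and use (\ref{two}). Since $h>0$, we have $w\ge1$
and $c\ge-1$. Also $C\ge D>0$. Therefore $C\ge\gamma_1$. Note that
$\kappa\le2/n$.

\medskip\noindent{\sl Case 1:}\enspace $n\ge4/\gamma_1$. Then
$D\ge\gamma_1-2/n\ge\gamma_1/2\ge\kappa$, so $\rho\le1$.

\medskip
In the remaining cases $n<4/\gamma_1$. The number
$e=nC-P=n(D+P'/n')$ is positive, and we claim that $e\ge\gamma_2$. If
$s<2$, then $(n,P)=(1,0)$ and $e=C\ge\gamma_1\ge\gamma_2$. If $s=2$ and,
say, $n=n_1$, then
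$$e=\bigl(n\beta+1-\alpha_1\bigr)+(nc+k_1)t-1.$$
The first bracket is in $\Gamma_+$ and $nc+k_1\ge-n>-4/\gamma_1$, so the
claim follows.

\medskip\noindent{\sl Case 2:}\enspace $n<4/\gamma_1$ and
$n'\ge2n/\gamma_2$. Then
$$D=\frac en-\frac{P'}{n'}\ge\frac{\gamma_2}{2n},$$
so $\rho\le4/\gamma_2$.

\medskip\noindent{\sl Case 3:}\enspace $n<4/\gamma_1$ and
$n'<2n/\gamma_2$. Then $n+n'<12/(\gamma_1\gamma_2)$. The number $nn'h$ is
a positive integer, and $nn'\kappa=n+n'-\sigma$ with $\sigma\in\Gamma_+$.
Hence
$$nn'D=\sigma+(nn'h)t-(n+n')\ge\gamma_3,$$
and $\rho\le(n+n')/\gamma_3<12/(\gamma_1\gamma_2\gamma_3)$. \done

\begin{cor}
Minimal log discrepancies of excellent log canonical surface germs with
coefficients in a DCC set satisfy the ACC, uniformly in the
characteristic and the residue field.
\end{cor}

\begin{rem}\rm
If $\Gamma$ and $t$ lie in $\frac1M\Z$, then every $\gamma(N)\ge1/M$. So
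Theorem~\ref{general} gives $t-a\ge t/(13M^3)$. By Examples~\ref{extremal}
and~\ref{all_t}, none of its three factors $\gamma_i$ can be dropped.
\end{rem}

\section{Toric case: any dimension}

Define the Sylvester numbers by $u_1=M$ and $u_{j+1}=u_j(u_j+1)$, and put
$s_j=1/(u_j+1)$. By induction on $r$,
\begin{equation}\label{sylvester}
1-M\sum_{j=1}^rs_j=\frac M{u_{r+1}}=\prod_{j=1}^rs_j.
\end{equation}
The bound in Theorem~\ref{sharp}(ii) is $tM/u_3$. The following makes the
ACC of \cite{bor,amb06} sharp for the coefficient set $\Phi_M$. The proof
follows the product--sum inequalities of Averkov \cite{av}, as used in
\cite{akn} and by Ambro \cite{amb16}, who works with the same numbers
$u_j$. Its last step is Soundararajan's argument \cite{so}.

\begin{thm}[Toric gap]\label{toric}
Let $(X,B)$ be a $d$-dimensional toric pair with an invariant boundary
whose coefficients are in $\Phi_M$. Let $a$ be its minimal log
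discrepancy at a fixed point of the torus. If $t>a$ and $Mt\in\Z$, then
$$t-a\ge\frac{tM}{u_{d+1}}.$$
Equality holds for $t=1/M$ and affine $d$-space with coefficients $1-s_j$
on the coordinate hyperplanes.
\end{thm}

The last assertion follows from (\ref{sylvester}), since that pair has
$a=\sum s_j$. For the inequality we recall the description of $a$ from
\cite{amb06}. Let $\tau$ be the cone of the fixed point. There is a linear
function $A$ whose value on the primitive vector of each ray of $\tau$ is
$1-b$, where $b$ is the corresponding coefficient of $B$. Then $a$ is the
minimum of $A$ on the lattice points in the interior of $\tau$.

Let $v$ be a point where the minimum is attained. By Carath\'eodory's
theorem $v=\sum x_je_j$ with at most $d$ terms, where $x_j>0$ and the
$e_j$ are lattice vectors on rays of $\tau$. If the coefficient of a ray
is $1-p_j/(Mm)$ with $0\le p_j\le M$, we take for $e_j$ the primitive
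vector multiplied by $m$. Then $A(e_j)=p_j/M$.

The vectors $e_j$ lie in no proper face of $\tau$. So every combination of
them with all coefficients positive is interior. Subtracting multiples of
the $e_j$ does not increase $A$, so we may assume that all $x_j\le1$. Put
$p=Mt$.

\setcounter{step}{0}
\begin{step}
For every nonempty set $I$ of indices,
$$\prod_{j\in I}x_j\ \le\ p-\sum_{j\in I}p_jx_j.$$
\end{step}
\pf The right side is positive because $a<t$. Up to sign it is the
determinant of the linear forms
$$L_j=qx_j-n_j\quad(j\in I),\qquad L_0=qp-\sum_{j\in I}p_jn_j$$
in the variables $q$ and $n_j$. Suppose that the inequality fails. By
Minkowski's theorem there is a nonzero integer point with $|L_j|<x_j$ for
$j\in I$ and $|L_0|<1$. Then $L_0=0$. Also $q\ne0$ because $x_j\le1$, and
after a change of sign $q\ge1$.

The lattice point $v'=(q+1)v-\sum_{j\in I}n_je_j$ has coefficients
$x_j+L_j>0$ for $j\in I$, and $(q+1)x_j>0$ for the other $j$. So it is
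interior. But
$$A(v')=(q+1)a-qt<a,$$
a contradiction. \done

\begin{step}
We have $a/t\le1-M/u_{d+1}$.
\end{step}
\pf Put $z_j=p_jx_j/(Mp)\le x_j/p$, so that $a/t=M\sum z_j$. Discard the
$z_j$ which vanish and order the others so that $z_1\ge z_2\ge\dots$ By
Step 1, for every $r\ge1$,
$$\prod_{j\le r}z_j\le1-M\sum_{j\le r}z_j.$$
By (\ref{sylvester}) it is enough to prove that
$\sum_{j\le r}z_j\le\sum_{j\le r}s_j$ for every $r$.

Let $r$ be the first index for which this fails. Then
$\prod_{j\le r}z_j<\prod_{j\le r}s_j$, again by (\ref{sylvester}). Let
$l\le r$ be the largest index with
$\prod_{j=l}^rz_j<\prod_{j=l}^rs_j$. By the maximality of $l$, all the
partial sums $\sum_{j=l}^k\log(s_j/z_j)$ with $l\le k\le r$ are positive.
Since the $z_j$ do not increase, summation by parts gives
$$\sum_{j=l}^r(s_j-z_j)\ \ge\ \sum_{j=l}^rz_j\log\frac{s_j}{z_j}\ \ge\ 0.$$
Together with $\sum_{j<l}z_j\le\sum_{j<l}s_j$ this contradicts the choice
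of $r$. \done

\begin{rem}\rm
One would like to know whether the bound of Theorem~\ref{toric} holds for
every $d$-dimensional log canonical pair with coefficients in $\Phi_M$.
Theorem~\ref{sharp}(ii) says that it does for $d=2$. For $d\ge3$ we have
proved it only in the toric case, and this paper does not settle the ACC
conjecture in higher dimensions.
\end{rem}

\end{document}
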